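\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[prop]{Assumption}
\newtheorem{Rque}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\hP}{\widehat\Psi}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Sharp large graph limit for an SIR process in a random network with heavy-tailed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an SIR epidemic on a configuration model with $n$ vertices, bounded mean degree and a positive initial proportion of infectious edges. We compare the three degree measures of Decreusefond, Dhersin, Moyal and Tran with the solution of their deterministic equations, for a fixed finite degree sequence and on the whole time axis. The error is sub-Gaussian on the scale $(\sum_x d_x^2)^{1/2}$, and this scale cannot be improved. Outside degenerate cases, the law of large numbers therefore holds if and only if the largest degree is $o(n)$. For uniform simple graphs, we replace the second moment condition of Janson, Luczak and Windridge by uniform integrability, also when the epidemic starts from a single individual.
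\end{abstract}

\maketitle

\section{Introduction and notation}

This paper concerns the accuracy of the deterministic description of an SIR epidemic on a random graph with prescribed degrees. An infectious vertex transmits the disease along each of its edges at rate $r>0$ and is removed at rate $\beta>0$. A susceptible vertex becomes infectious when it first receives a transmission. For the configuration model (CM), Volz \cite{volz} proposed a small system of differential equations, which Miller \cite{miller} simplified. Decreusefond, Dhersin, Moyal and Tran \cite{ddmt} justified these equations through a law of large numbers for three measure-valued processes. Their theorem requires a bounded fifth moment of the degrees, and a number of infectious edges of the order of the population size $n$.

The strongest later result that we know is due to Janson, Luczak and Windridge \cite{jlw}. They prove that the numbers of vertices and half-edges of each type converge in probability, uniformly in time, and they allow few initial infectives. On the CM, they assume that the susceptible degrees are uniformly integrable and that the infectious degrees are $o(n)$. On the uniform simple graph, they also assume a bounded second moment. They give no rate, and they ask whether the second moment can be dispensed with (Remark 2.5 there) and whether the bound on the infectious degrees is necessary (Remark 2.8). Bounded degrees are treated in \cite{bp,barbourreinert}. Local convergence gives laws of large numbers when a positive fraction of the vertices is infected at random \cite{cr,mhz}, and the limit is identified in \cite{cr} under a third moment condition. Fluctuations of order $\sqrt n$ are known for bounded degrees \cite{ball,bbls}, and for the SI model under a third moment condition \cite{kwrk}.

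We write $\cS_t,\cI_t,\cR_t$ for the sets of susceptible, infectious and removed vertices at time $t$, and $S_t,I_t,R_t$ for their sizes. For $x\notin\cS_t$, let $D_x(t)$ be the number of edges between $x$ and $\cS_t$. Let $d_x$ be the degree of $x$ if $x\in\cS_0$, and let $d_x=D_x(0)$ otherwise. The measures of \cite{ddmt} are
\[
\mu^S_t=\sum_{x\in\cS_t}\delta_{d_x},\qquad
\mu^{IS}_t=\sum_{x\in\cI_t}\delta_{D_x(t)},\qquad
\mu^{RS}_t=\sum_{x\in\cR_t}\delta_{D_x(t)} .
\]
We put $\langle\mu,f\rangle=\sum_k f(k)\mu(k)$. The first moments of the three measures are $N^S_t,N^{IS}_t,N^{RS}_t$, and $N^{SS}_t=N^S_t-N^{IS}_t-N^{RS}_t$. The initial condition gives
\[
m=N^S_0,\quad (p_S,p_I,p_R)=\frac{(N_0^{SS},N_0^{IS},N_0^{RS})}{m},\quad
g(z)=\sum_k\mu^S_0(k)z^k,\quad \psi=\frac{g'}{m}.
\]

A bar denotes a deterministic counterpart. Let $\bar p^I_t=\bar N^{IS}_t/\bar N^S_t$, $\bar p^S_t=\bar N^{SS}_t/\bar N^S_t$ and $Gf(k)=k(f(k-1)-f(k))$. After summing their multinomial terms, equations (1.3)--(1.5) of \cite{ddmt} read
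\begin{align}
\bar\mu^S_t(k)&=\mu^S_0(k)\,\theta_t^k,\qquad
\theta_t=\exp\Big(-r\int_0^t\bar p^I_s\,ds\Big),\label{eS}\\
\frac d{dt}\langle\bar\mu^{IS}_t,f\rangle&=r\bar p^I_t\sum_k k\,\bar\mu^S_t(k)\,\E f\big(\mathrm{Bin}(k-1,\bar p^S_t)\big)
+\langle\bar\mu^{IS}_t,(r+a_t)Gf-\beta f\rangle,\label{eI}\\
\frac d{dt}\langle\bar\mu^{RS}_t,f\rangle&=\beta\langle\bar\mu^{IS}_t,f\rangle+a_t\langle\bar\mu^{RS}_t,Gf\rangle,\label{eR}
\end{align}
where $a_t=r\bar p^I_t\theta_tg''(\theta_t)/g'(\theta_t)$. The system is homogeneous in the measures, so it can be started from the unscaled initial condition of the finite graph. As in \cite{miller,jlw}, $\theta$ solves a closed equation:
\begin{equation}\label{H}
\theta_t'=-rH(\theta_t),\quad\theta_0=1,\qquad
H(z)=z-p_S\psi(z)-p_R-\frac\beta r(1-z).
\end{equation}

The paper is organized as follows. Section \ref{s2} builds the epidemic from independent variables attached to the vertices. The same variables define a system of independent individuals, whose mean solves \eqref{eS}--\eqref{eR}. Section \ref{s3} contains three results.
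\begin{itemize}
\item Theorem \ref{T1} is a non-asymptotic bound. For Lipschitz $f$, the supremum over $t\ge0$ of $|\langle\mu_t-\bar\mu_t,f\rangle|$ is sub-Gaussian on the scale $(\sum_xd_x^2)^{1/2}$. Only the mean degree needs to be bounded. In particular, the convergence of \cite{ddmt} holds as soon as first moments converge, with exponentially small probabilities of deviation (Corollary \ref{cor}).
\item Theorem \ref{T2} is a matching lower bound. It yields a necessary and sufficient condition for the law of large numbers, and answers the second question of \cite{jlw}.
\item Theorem \ref{T3} answers the first question. Uniform integrability of all the degrees suffices on simple graphs, for large or small initial infection. Uniform integrability of the susceptible degrees alone does not.
\end{itemize}
Both answers concern $\beta>0$, which we assume throughout. The Appendix collects three maximal inequalities.

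The main difficulty is that $H$ has no Lipschitz bound near $1$ when the degrees are heavy-tailed. We use its concavity in place of Gronwall's lemma, and we show that the noise is small while $\theta$ is close to $1$. Several tools are borrowed. Infection thresholds go back to Sellke \cite{sellke}, and appear as independent lifetimes in \cite{jlw}. Coupling with independent particles is the classical route to propagation of chaos \cite{sznitman}. Passing to simple graphs through exponential bounds is the method of Bollob\'as and Riordan \cite{br}, and its use here was suggested in \cite{jlw}.

\section{SIR model on a configuration model graph}\label{s2}

\subsection{Configuration model graph}\label{s21}

Fix $n$ vertices, their initial classes, and integers $d_x\ge0$ such that $N^{SS}_0$ is even and nonnegative. Vertex $x$ carries $d_x$ half-edges. We choose uniformly a pairing in which no two half-edges of $\cI_0\cup\cR_0$ are paired together. This is the initial condition of \cite{ddmt}. The usual CM takes this form once we condition on the edges inside $\cI_0\cup\cR_0$, which play no part in the epidemic. Loops and multiple edges are kept. (The transition rule in \cite{ddmt} neglects the loops of a newly infected vertex; we work with the exact process.)

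The graph can also be obtained as follows. Call \emph{link} an edge with one end attached to a non-susceptible vertex, its owner, and one loose end. Call \emph{floating} an edge with two loose ends. Start with $d_x$ links for each $x\notin\cS_0$ and with $N_0^{SS}/2$ floating edges. Then assign the $m$ loose ends to the $m$ susceptible half-edges by a uniform bijection.

\subsection{The epidemic as a function of independent variables}\label{s22}

We reveal this bijection at a vertex when that vertex is infected. Take the following independent variables:
\begin{itemize}
\item for $x\in\cS_0$, a threshold $V_x$ with $\PP(V_x\le z)=z^{d_x}$ for $z\in[0,1]$;
\item for $x\in\cS_0\cup\cI_0$, an infectious period $L_x$, exponential with rate $\beta$;
\item for all $x$ and $i\le d_x$, an exponential variable $E_{x,i}$ with rate $r$, and two uniform variables $U_{x,i},W_{x,i}$ on $(0,1)$.
\end{itemize}
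Let $T_x$ be the infection time of $x$. We set $T_x=0$ and $V_x=1$ for $x\notin\cS_0$, and $L_x=0$ for $x\in\cR_0$. The initial links are labelled $(x,i)$, $i\le d_x$, and carry the marks $W_{x,i}$. Two levels $\Theta$ and $\Psi$ start from $1$.

At any stage, $N^{IS}$ and $N^{RS}$ count the links with infectious and removed owners, and $N^{SS}$ counts the ends of floating edges. Put $B=N^{IS}+N^{RS}$ and $N=B+N^{SS}$. A vertex $x$ is removed at time $T_x+L_x$. A link $(x,i)$ fires at time $T_x+E_{x,i}$ if it is still present and $E_{x,i}<L_x$. A firing triggers the following instantaneous steps.

\smallskip\noindent
\emph{Transmission step.} Delete the link. Infect the susceptible vertex $v$ with the largest threshold, and set $\Theta=V_v$.

\smallskip\noindent
\emph{Pairing steps.} For $i=1,\dots,d_v-1$ in turn, let $P_{v,i}$ and $\Psi_{v,i}$ be the current values of $N^{SS}/N$ and $\Psi$. If $U_{v,i}\le P_{v,i}$, turn a floating edge into a link $(v,i)$ with mark $\Psi_{v,i}W_{v,i}$. Otherwise, delete the link with the largest mark and set $\Psi$ equal to that mark.

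\smallskip
Each step lowers $N$ by one. A subscript $t$ refers to the value after all steps made up to time $t$. The \emph{history} records the past events and the past values of $\Theta$ and $\Psi$, but not the marks of the present links or the thresholds of the susceptible vertices.

\begin{prop}\label{constr}
This construction generates the SIR epidemic on the graph of Section \ref{s21}, and $D_x(t)$ is the number of links owned by $x$ at time $t$. Given the history, a transmission step lowers $\log\Theta$ by an exponential variable of rate $N$. A pairing step deletes a link with probability $B/N$; the link is then uniform, and $\log\Psi$ is lowered by an exponential variable of rate $B$.
\end{prop}

\begin{proof}
We check by induction that, given the history, the present marks and the susceptible thresholds are independent, with marks uniform on $(0,\Psi)$ and $\PP(V_x\le z\Theta)=z^{d_x}$. Under this law, the largest ratio $V_x/\Theta$ has distribution function $z^N$. Independently of its value, it is attained at $v$ with probability $d_v/N$. The other thresholds are only conditioned to lie below it. The same holds for the marks, with all exponents equal to one, and a new mark is uniform on $(0,\Psi)$. This proves the induction step and the stated laws.

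Thus a firing link is assigned to a uniform unassigned half-edge, and the other half-edges of $v$ are assigned to uniform loose ends. These are the transitions obtained by revealing the bijection. Completing it uniformly at the end gives the graph jointly with the epidemic.
\end{proof}

For $x\in\cS_0$ and $s\ge0$, we have $T_x\le s$ if and only if $V_x\ge\Theta_s$. For $x\in\cS_0$ and $i\le d_x-1$, the link $(x,i)$ is present at time $t$ if and only if
\begin{equation}\label{present}
T_x\le t,\quad U_{x,i}\le P_{x,i},\quad W_{x,i}<\frac{\Psi_t}{\Psi_{x,i}},\quad
\text{and not }\big(E_{x,i}<L_x\text{ and }T_x\le t-E_{x,i}\big).
\end{equation}
The same criterion holds for the initial links, with $P_{x,i}=\Psi_{x,i}=1$.

\subsection{A system of independent individuals}\label{s23}

Suppose that $p_I>0$, and put $b=\beta/(r+\beta)$. The function $H$ is concave, $H(1)=p_I$, and
\begin{equation}\label{Hb}
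H(z)\le (z-b)/(1-b).
\end{equation}
So $H$ has a unique zero $\theta_\infty\in[b,1)$. The solution of \eqref{H} is given by $\int_{\theta_t}^1du/H(u)=rt$, and it decreases to $\theta_\infty$. Let $\pi(z)=p_S\psi(z)/z$, which is at most $1$ on $[\theta_\infty,1]$.

We define a second system from the same variables. A vertex $x\in\cS_0$ is infected at time $\bar T_x=\inf\{t:\theta_t\le V_x\}$, and $\bar T_x=0$ for the other vertices. Removal occurs at time $\bar T_x+L_x$. The links are given by \eqref{present}, with $\bar T_x$ in place of $T_x$, with $\psi(\theta_t)$ in place of $\Psi_t$ and, for $x\in\cS_0$, with $\pi(V_x)$ and $\psi(V_x)$ in place of $P_{x,i}$ and $\Psi_{x,i}$. Different vertices now evolve independently.

Let $\bar\mu^S_t,\bar\mu^{IS}_t,\bar\mu^{RS}_t$ be the expectations of the three measures in this system. The definition extends to any finite initial measures with finite first moments, $p_I>0$ and $p_S\ge0$: one weights the law of a vertex by the initial mass of its class and degree.

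\begin{prop}
The measures $\bar\mu^S,\bar\mu^{IS},\bar\mu^{RS}$ solve \eqref{eS}--\eqref{eR}.
\end{prop}

\begin{proof}
Let $q_t=H(\theta_t)/\theta_t$, so that $\theta_t=\exp(-r\int_0^tq_s\,ds)$. A vertex of $\cS_0$ of degree $k$ is susceptible at time $t$ with probability $\theta_t^k$. If it is infected at time $s$, then $V_x=\theta_s$ and it receives $\mathrm{Bin}(k-1,\pi(\theta_s))$ links. Each link disappears at rate $-\frac d{dt}\log\psi(\theta_t)=rq_t\theta_tg''(\theta_t)/g'(\theta_t)$, and at the additional rate $r$ while its owner is infectious. The forward equations are therefore \eqref{eS}--\eqref{eR} with $q_t$ and $\pi(\theta_t)$ in place of $\bar p^I_t$ and $\bar p^S_t$. Taking first moments, and evaluating all functions at $\theta_t$, we get $\bar N^S=m\theta\psi$ and
\[
(\bar N^{IS})'=rp_S\psi Hg''-(r+\beta+a_t)\bar N^{IS},\qquad
(\bar N^{RS})'=\beta\bar N^{IS}-a_t\bar N^{RS}.
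\]
By substitution, the solution of this linear system is $\bar N^{IS}=m\psi H$ and $\bar N^{RS}=m\psi\,(p_R+\frac\beta r(1-\theta))$. Hence $\bar p^I_t=q_t$ and $\bar p^S_t=\pi(\theta_t)$.
\end{proof}

\section{Large graph limit}\label{s3}

\subsection{Scaling and closure relations}

\begin{hyp}\label{A}
For some $\eps\in(0,1)$:
\begin{itemize}
\item[(A1)] $m\ge\eps n$, and at least $\eps m$ vertices of $\cS_0$ have positive degree;
\item[(A2)] $p_I\ge\eps$.
\end{itemize}
\end{hyp}

Condition (A1) says that a positive fraction of the vertices are susceptible and not isolated, and that the mean degree is bounded. It implies $\eps n\le m\le n/\eps$ and, by Jensen's inequality,
\begin{equation}\label{jensen}
z\psi(z)\ge\eps z^{1/\eps},\qquad z\in[0,1].
\end{equation}
Until Section \ref{s34}, the constants $C,c,\delta_0,\kappa>0$ depend only on $\eps,r,\beta$, unless stated otherwise. The values of $C$ and $c$ may change from line to line.

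The degrees enter our bounds through
\[
\sigma^2=\sum_xd_x^2,\qquad \Phi(\lambda)=\sum_x\varphi(\lambda d_x),\qquad\text{where }\varphi(u)=\min(u,u^2).
\]
This mixture of the $\ell^1$ and $\ell^2$ norms is familiar from Rademacher sums \cite{ms}. Fix $\lambda\in(0,1]$ and $y\ge1$, and put
\[
\delta=\frac{y+\Phi(\lambda)}{\lambda m}.
\]
Since $\Phi(\lambda)\ge\lambda^2m$, condition (A1) gives, for every $K\ge1$,
\begin{equation}\label{delta}
\lambda\le\delta,\qquad \frac1m\le\delta,\qquad \frac y{\delta m}\le\lambda,\qquad
\sum_x\varphi\big(K\lambda(1+d_x)\big)\le CK^2\Phi(\lambda).
\end{equation}
We write $X\approx Y$ when $|X-Y|\le C\delta$. We call an event \emph{likely} if its probability is at least $1-Ce^{-y}$.

The next lemma replaces a Lipschitz bound on $\psi$.

\begin{lemma}\label{reg}
Let $z,z'\in[0,1]$ and $1\le K\le1/(2\delta)$. If $|z-z'|\le K(\lambda+\delta(1-z))$, then $|\psi(z)-\psi(z')|\le3K\delta$.
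\end{lemma}

\begin{proof}
Choose $z''$ between $z$ and $z'$ with $|z-z''|\le K\delta(1-z)$ and $|z''-z'|\le K\lambda$. By convexity, $\psi'(u)\le1/(1-u)$, so $|\psi(z)-\psi(z'')|\le2K\delta$. Moreover,
\[
|\psi(z'')-\psi(z')|\le\frac1m\sum_{x\in\cS_0}d_x\min(1,K\lambda d_x)\le\frac{K\Phi(\lambda)}{\lambda m}\le K\delta.\qedhere
\]
\end{proof}

Let $\hT$ be the product of the factors $1-1/N$ over the transmission steps made so far, where $N$ is taken just before each step. Let $\hP$ be the same product over the pairing steps. Then $N=m\hT\hP$ exactly. A transmission step lowers $\hT$ by $1/(m\hP)$. Define
\[
J=\frac{N^{IS}}{m\hP},\qquad Z_t=1-r\int_0^tJ_s\,ds .
\]

\begin{prop}\label{closure}
Assume \textup{(A1)}. There are $\delta_0,\kappa>0$ such that, if $\delta\le\delta_0$, the following event is likely. At every stage, $N\ge\kappa m$, $\Theta\ge b/2$ and
\begin{equation}\label{clos1}
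\hT\approx\Theta,\quad\hP\approx\psi(\Theta),\quad
\frac{N^{SS}}{m\hP}\approx p_S\psi(\Theta),\quad
\frac{N^{RS}}{m\hP}\approx p_R+\frac\beta r(1-\Theta).
\end{equation}
At every time $t\ge0$, $Z_t\in[0,1]$ and
\begin{equation}\label{clos2}
|\Theta_t-Z_t|\le C\big(\lambda+\delta(1-Z_t)\big),\qquad J_t\approx H(Z_t),\qquad \frac{S_t}m\approx \frac{g(Z_t)}m.
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa=\frac\eps2(b/2)^{1/\eps}$, and stop the construction after the first step at which $N<\kappa m$. Since $m\ge1/\delta_0$, we have $\hT,\hP\ge N/m\ge\kappa/2$ up to and including this step, if $\delta_0$ is small. We show that five estimates are likely to hold throughout the stopped construction.

\smallskip\noindent\emph{Step 1: the thresholds.}
Apply Lemma \ref{LA} to the functions $z\mapsto d_x\ind_{V_x\le z}$ and $z\mapsto\ind_{V_x\le z}$, $x\in\cS_0$. Their sums have means $mz\psi(z)$ and $g(z)$. At every stage, $N$ lies between $\sum_{\cS_0}d_x\ind_{V_x<\Theta}$ and $\sum_{\cS_0}d_x\ind_{V_x\le\Theta}$, and $S=\sum_{\cS_0}\ind_{V_x<\Theta}$. By \eqref{delta}, and taking left limits for the strict inequalities,
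\begin{equation}\label{i}
N/m\approx\Theta\psi(\Theta),\qquad S/m\approx g(\Theta)/m.
\end{equation}

\smallskip\noindent\emph{Step 2: the level $\Theta$.}
By Proposition \ref{constr}, a transmission step changes $\log(\Theta/\hT)$ by $(1-\xi)/N+O(N^{-2})$, with $\xi$ standard exponential. The number of transmission steps made so far is at most $m(1-\hT)$. Lemma \ref{LC} and \eqref{delta} give
\begin{equation}\label{ii}
|\log\Theta-\log\hT|\le\lambda+C\delta(1-\hT).
\end{equation}

\smallskip\noindent\emph{Step 3: the time scale.}
The process $1-\hT_t$ jumps by $1/(m\hP_{t-})\le C/m$ at rate $rN^{IS}_{t-}$, so its compensator is $1-Z_t$. Since $e^u-1-u\le u^2$ for $|u|\le1$, the two processes
\[
\exp\big(\pm\delta m(Z_t-\hT_t)-C\delta^2m(1-Z_t)\big)
\]
are supermartingales. The maximal inequality and \eqref{delta} give
\begin{equation}\label{iii}
|\hT_t-Z_t|\le\lambda+C\delta(1-Z_t).
\end{equation}

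\smallskip\noindent\emph{Step 4: the floating edges.}
The ratio $N^{SS}/(m\hP^2)$ changes only at pairing steps, and then by $O(1/m)$. Its conditional mean is multiplied by $(1-2/N)/(1-1/N)^2=1+O(m^{-2})$. There are at most $m$ steps, so Lemma \ref{LC} gives
\begin{equation}\label{iv}
N^{SS}/(m\hP^2)\approx p_S.
\end{equation}

\smallskip\noindent\emph{Step 5: the removals.}
A pairing step lowers $N^{RS}$ by one with probability $N^{RS}/N$. The increments of $N^{RS}/(m\hP)$ at these steps are thus centred and $O(1/m)$. Their sum $Q$ satisfies $Q\approx0$, by Lemma \ref{LC}. For $x\in\cS_0\cup\cI_0$, let $\rho_x=T_x+L_x$ and
\[
M_x(t)=\frac{D_x(\rho_x)}{\hP_{\rho_x}}\ind_{\rho_x\le t}
-\frac\beta r\sum_{s\le t}\frac{\ind\{\text{a link of $x$ fires at time }s\}}{\hP_{s-}} .
\]
While $x$ is infectious, both terms have compensator density $\beta D_x/\hP$. So the stopped processes $M_x$ are martingales. They have no common jumps, and $|M_x|\le Cd_x$. The sum of $1/\hP$ over all transmission steps is $m(1-\hT)$. Hence, by Lemma \ref{LB},
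\begin{equation}\label{v}
\frac{N^{RS}}{m\hP}=p_R+\frac\beta r(1-\hT)+Q+\frac1m\sum_xM_x\approx p_R+\frac\beta r(1-\hT).
\end{equation}

\smallskip\noindent\emph{Step 6: conclusion.}
Suppose that \eqref{i}--\eqref{v} hold. Then $\hT\approx\Theta$ and $\hP=N/(m\hT)\approx\psi(\Theta)$, and \eqref{clos1} follows. Therefore
\[
0\le J=\hT-\frac{N^{SS}+N^{RS}}{m\hP}\approx H(\Theta).
\]
By \eqref{Hb}, $\Theta\ge b/2$ if $\delta_0$ is small. Then \eqref{jensen} and \eqref{i} give $N/m\ge2\kappa-C\delta\ge\kappa$. So the construction is never stopped.

Estimates \eqref{ii} and \eqref{iii} give the first part of \eqref{clos2}, and $Z_t\ge0$ follows from it. Lemma \ref{reg} gives $H(\Theta_t)\approx H(Z_t)$. The last part of \eqref{clos2} holds because $0\le g'\le m$.
\end{proof}

\subsection{Convergence of the process}

Let $\mathcal F$ be the set of functions $f:\N\to\R$ with $|f(0)|\le1$ and $|f(k+1)-f(k)|\le1$ for all $k$. It contains the constant $1$, the identity and all indicator functions. Put
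\[
\Delta_f=\sup_{t\ge0}\ \max_{\bullet\in\{S,IS,RS\}}\big|\langle\mu^\bullet_t-\bar\mu^\bullet_t,f\rangle\big| .
\]
We also compare the epidemic with the independent system vertex by vertex. If $x$ is in different classes in the two systems at time $t$, let $e_x(t)=1+d_x$. Otherwise, let $e_x(t)$ be the absolute difference between its numbers of links.

\begin{Thm}\label{T1}
Under Assumption \ref{A}, there is $C=C(\eps,r,\beta)$ such that, for all $\lambda\in(0,1]$, $y\ge1$ and $f\in\mathcal F$,
\begin{equation}\label{main}
\PP\Big(\Delta_f+\sup_{t\ge0}\sum_xe_x(t)>C\,\frac{y+\Phi(\lambda)}\lambda\Big)\le Ce^{-y}.
\end{equation}
In particular,
\begin{equation}\label{subg}
\PP\big(\Delta_f>C\sigma\sqrt y\,\big)\le Ce^{-y}.
\end{equation}
\end{Thm}

\begin{proof}
The random variable in \eqref{main} is always at most $C\sum_x(1+d_x)\le Cm$. We may therefore assume that $\delta$ is smaller than a suitable constant. We work on the event of Proposition \ref{closure}.

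\smallskip\noindent\emph{Step 1: comparison of $\Theta$ with $\theta$.}
By \eqref{clos2} and (A2), there is $s=C\delta\le1/2$ such that $|Z'+rH(Z)|\le rsp_I$ almost everywhere. Concavity gives
\[
H\big(s+(1-s)z\big)\ge sp_I+(1-s)H(z),\qquad z\in[0,1].
\]
Let $w=s+(1-s)Z$ and $v=s+(1-s)\theta$. Then
\[
w'\ge-r(1-s)H(Z)-rsp_I\ge-rH(w),\qquad
v'=-r(1-s)H(\theta)\ge-rH(v)+rsp_I ,
\]
whereas $\theta'=-rH(\theta)$ and $Z'\le-rH(Z)+rsp_I$. All four functions start from $1$, and $H$ is a polynomial. The comparison principle for scalar differential equations gives $w\ge\theta$ and $v\ge Z$. Equivalently,
\[
(1-s)(1-\theta_t)\le1-Z_t\le\frac{1-\theta_t}{1-s},\qquad t\ge0 .
\]
Together with \eqref{clos2}, this yields a constant $C_1$ such that
\begin{equation}\label{theta}
|\Theta_t-\theta_t|\le h_t:=C_1\big(\lambda+\delta(1-\theta_t)\big),\qquad t\ge0 .
\end{equation}
By Lemma \ref{reg}, $\psi(\Theta_t)\approx\psi(\theta_t)$.

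\smallskip\noindent\emph{Step 2: the level $\Psi$.}
We have $B/(m\hP)=\hT-N^{SS}/(m\hP)$, $p_S\le1-\eps$ and $B\ge N^{RS}$. So \eqref{clos1} gives
\[
\frac B{m\hP}\ge\max\Big(\eps-(1-\Theta),\ \frac\beta r(1-\Theta)\Big)-C\delta\ge\eps b-C\delta .
\]
Hence $B\ge\kappa\eps bm/2$ at every stage. As long as this inequality holds, a pairing step changes $\log(\Psi/\hP)$ by
\[
-\frac\xi B\,\ind\{\text{a link is deleted}\}+\frac1N+O(m^{-2}),
\]
with $\xi$ standard exponential, and the conditional mean of this increment is $O(m^{-2})$. Apply Lemma \ref{LC} to these increments, stopped when the inequality fails. On a further likely event, $\Psi\approx\hP$ at every stage.

During the pairing steps of a vertex $x$, we have $\Theta=V_x\ge b/2$, and $\psi(V_x)\ge c$ by \eqref{jensen}. It follows from \eqref{clos1} that, for some constant $C_2$, all infected $x\in\cS_0$, all $i<d_x$ and all $t\ge T_x$,
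\begin{equation}\label{PW}
|P_{x,i}-\pi(V_x)|\le C_2\delta,\qquad
\Big|\frac{\Psi_t}{\Psi_{x,i}}-\frac{\psi(\theta_t)}{\psi(V_x)}\Big|\le C_2\delta .
\end{equation}
The second inequality also holds for the initial links.

\smallskip\noindent\emph{Step 3: the coupling error.}
Let $\theta^-_t=\theta_t-h_t>0$ and $\theta^+_t=\min(1,\theta_t+h_t)$. Both functions are nonincreasing. For $x\in\cS_0$ and $t\ge0$, put $A_x(t)=\ind\{\theta^-_t\le V_x<\theta_t^+\}$. Put $A_x(t)=0$ if $t<0$ or $x\notin\cS_0$. By Lemma \ref{reg}, for all $t\ge0$,
\begin{equation}\label{EA}
\sum_xd_x\,\E A_x(t)=m\big(\theta^+_t\psi(\theta_t^+)-\theta^-_t\psi(\theta_t^-)\big)\le C\delta m .
\end{equation}
By \eqref{theta}, if exactly one of $T_x\le t$ and $\bar T_x\le t$ holds, then $A_x(t)=1$. The classes of $x$ at time $t$ can thus differ only if $A_x(t)+A_x(t-L_x)\ge1$. If they agree, we compare the conditions in \eqref{present} one at a time, using \eqref{PW}. This gives $e_x(t)\le Y_x(t)$, where $Y_x=0$ if $d_x=0$, and otherwise
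\begin{align*}
Y_x(t)={}&(1+d_x)\big(A_x(t)+A_x(t-L_x)\big)+\sum_{i\le d_x}A_x(t-E_{x,i})\\
&+\sum_{i\le d_x}\Big(\ind\big\{|U_{x,i}-\pi(V_x)|\le C_2\delta\big\}
+\ind\Big\{\Big|W_{x,i}-\frac{\psi(\theta_t)}{\psi(V_x)}\Big|\le C_2\delta\Big\}\Big).
\end{align*}
The processes $Y_x$ are defined on the whole probability space and are independent. They are step functions whose size and total variation are at most $Cd_x$. The variables $L_x$ and $E_{x,i}$ are independent of $V_x$, and their laws do not depend on $x\in\cS_0$. Integrating \eqref{EA} against these laws gives $\sum_x\E Y_x(t)\le C\delta m$ for all $t$. By Lemma \ref{LA}, it is likely that $\sup_t\sum_xY_x(t)\le C\delta m$.

\smallskip\noindent\emph{Step 4: conclusion.}
For $f\in\mathcal F$, each $\langle\mu^\bullet_t,f\rangle$ differs by at most $\sum_xe_x(t)$ from its analogue in the independent system. That analogue has mean $\langle\bar\mu^\bullet_t,f\rangle$. It is a sum over $x$ of independent step functions of $t$, whose size and total variation are at most $C(1+d_x)$. A last application of Lemma \ref{LA} proves \eqref{main}.

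If $y\le\sigma^2$, take $\lambda=\sqrt y/\sigma$ and use $\Phi(\lambda)\le\lambda^2\sigma^2$ to get \eqref{subg}. If $y>\sigma^2$, then $\sigma\sqrt y\ge m$ and \eqref{subg} is trivial.
\end{proof}

We now return to the asymptotic setting of \cite{ddmt}. The fifth moment bound assumed there implies the convergence of first moments required below.

\begin{corol}\label{cor}
Suppose that, as $n\to\infty$, each $\mu^\bullet_0/n$ converges weakly to a measure $\nu^\bullet_0$ with finite first moment, that the first moments converge, and that $\sum_kk\nu^{IS}_0(k)>0$. Let $\nu^\bullet_t$ be the solution of \eqref{eS}--\eqref{eR} built from $\nu_0^\bullet$ in Section \ref{s23}. For every $\eta>0$ there is $c>0$, depending also on the sequence, such that for large $n$
\[
\PP\Big(\sup_{t\ge0}\sum_\bullet\sum_k(1+k)\,\big|\mu^\bullet_t(k)/n-\nu^\bullet_t(k)\big|>\eta\Big)\le e^{-cn}.
\]
\end{corol}

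\begin{proof}
Assumption \ref{A} holds for large $n$ with a fixed $\eps$, and the degrees are uniformly integrable. We have
\begin{equation}\label{UI}
\frac{\Phi(\lambda)}{\lambda n}\le\lambda K^2+\frac1n\sum_{x:\,d_x>K}d_x ,
\end{equation}
which is small if we take $K$ large and then $\lambda$ small. Taking for $y$ a small multiple of $n$ in \eqref{main}, we see that $\PP(\Delta_f>\eta'n)$ is exponentially small for all $\eta'>0$ and $f\in\mathcal F$. Since $D_x(t)\le d_x$, the terms with large $k$ in the statement are uniformly small. It remains to show that $\bar\mu^\bullet_t(k)/n\to\nu^\bullet_t(k)$ uniformly in $t$, for each $k$.

Write $\psi_n,H_n,\theta^n$ for the objects at rank $n$, and $\psi,H,\theta$ for those of the limit. Then $\psi_n\to\psi$ and $H_n\to H$ uniformly on $[0,1]$. So $\theta^n_\infty\to\theta_\infty$, and the hitting times $\int_z^1du/(rH_n(u))$ converge for $z>\theta_\infty$. By monotonicity, $\theta^n\to\theta$ uniformly on $\R_+$.

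Drive a vertex of fixed degree by the same variables in the two independent systems. As in Step 3 above, its two states at time $t$ differ only if one of finitely many variables, each with a bounded conditional density, falls in an interval whose length tends to $0$ uniformly in $t$. Vertices of large degree have uniformly small total weight, and the claim follows.
\end{proof}

\subsection{Optimality of the bound}

Splitting each vertex $x\in\cR_0$ into $d_x$ vertices of degree one changes neither $\mu^S$, $\mu^{IS}$ and $N^{RS}$, nor their deterministic counterparts. It preserves Assumption \ref{A}, with $\eps/2$ in place of $\eps$. For these quantities, and hence for $S_t,I_t,R_t$, we may therefore replace $\sigma$ in \eqref{subg} by $\sigma_*$, where
\[
\sigma_*^2=\sum_{x\in\cS_0\cup\cI_0}d_x^2\ \ge m .
\]
This order is attained by the final size alone. We need edges between susceptible vertices, since without them the infectious periods in $\cS_0$ have no effect on $S$.

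\begin{Thm}\label{T2}
Suppose that Assumption \ref{A} holds, that $p_S\ge\eps$ and that $m\ge4/\eps$. Then
\[
c\sigma_*^2\le\Var(S_\infty)\le C\sigma_*^2,\qquad
\inf_{z\in\R}\PP\big(|S_\infty-z|\ge c\sigma_*\big)\ge c .
\]
Consequently, along any sequence of such models with $\eps$ fixed and $n\to\infty$, the following are equivalent:
\begin{enumerate}
\item $\max\{d_x:x\in\cS_0\cup\cI_0\}=o(n)$;
\item $\sup_{t\ge0}\big(|S_t-\bar S_t|+|I_t-\bar I_t|+|R_t-\bar R_t|\big)/n\to0$ in probability;
\item $S_\infty/n-z_n\to0$ in probability for some deterministic sequence $(z_n)$.
\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{subg}, $\E(S_\infty-g(\theta_\infty))^4\le C\sigma_*^4$, which gives the upper bound.

For the lower bound, draw the graph first and give each directed edge an independent exponential clock of rate $r$. Call the edge \emph{open} if its clock is smaller than the infectious period of its origin. The vertices ever infected are those reached from $\cI_0$ by open edges through $\cS_0$. So $S_\infty$ is nonincreasing in each $L_x$. Let $u_x(l)=\E(S_\infty\mid L_x=l)$. The $L_x$ are independent, so orthogonal projection gives
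\begin{equation}\label{proj}
\Var(S_\infty)\ge\sum_{x\in\cS_0\cup\cI_0}\Var u_x(L_x).
\end{equation}

Let $x\in\cS_0$ have half-edges $h_1,\dots,h_{d_x}$, with $d_x\ge2$. For $i\ge2$, consider the following event $\mathcal E_i$, which does not involve $L_x$:
\begin{itemize}
\item $h_1$ leads to a vertex $v\in\cI_0$, and $h_i$ leads to a vertex $w\in\cS_0\setminus\{x\}$ with $d_w\le2/\eps$;
\item the infectious periods of $v$, and of all neighbours of $w$ outside $\cR_0\cup\{x\}$, lie in $[1/2,1]$;
\item the clock from $v$ to $h_1$ is less than $1/2$, the clock from $h_i$ to $w$ lies in $(1,2)$, and all other clocks directed to $w$ exceed $3$.
\end{itemize}
By (A1), at least $\eps m/2-1\ge\eps m/4$ susceptible vertices other than $x$ have degree in $[1,2/\eps]$. The first condition thus has probability at least $p_Ip_S\eps/4$. Given the graph, the other two involve a bounded number of independent exponential variables. Hence $\PP(\mathcal E_i)\ge c$.

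On $\mathcal E_i$, the vertex $w$ is infected if $L_x\in[2,3]$, and escapes if $L_x\le1$. Different indices $i$ for which $\mathcal E_i$ occurs give different vertices $w$, by the third condition. By monotonicity,
\[
u_x(l)-u_x(l')\ge c(d_x-1)\qquad\text{for }l\le1,\ l'\in[2,3].
\]
So $\Var u_x(L_x)\ge c(d_x-1)^2$. For $x\in\cI_0$, the same argument without $h_1$ and $v$ gives $\Var u_x(L_x)\ge cd_x^2$. Finally,
\[
\sum_{x\in\cS_0}d_x^2\le m+4\sum_{x\in\cS_0,\,d_x\ge2}(d_x-1)^2,\qquad \eps m\le\sum_{x\in\cI_0}d_x^2 ,
\]
so \eqref{proj} gives $\Var(S_\infty)\ge c\sigma_*^2$.

Let $S'_\infty$ be an independent copy of $S_\infty$. The Paley--Zygmund inequality for $(S_\infty-S'_\infty)^2$ gives $\PP(|S_\infty-S'_\infty|\ge c\sigma_*)\ge c$. The bound for every $z$ follows from the triangle inequality. If $d_*$ is the maximum in (1), then $d_*^2\le\sigma_*^2\le2md_*$. Hence (1) implies (2) by \eqref{subg}, (2) implies (3), and (3) implies (1) by the lower bound.
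\end{proof}

\begin{Rque}
(1) Suppose that the $j$th largest $d_x$ in $\cS_0\cup\cI_0$ is of order $(n/j)^{1/(\tau-1)}$. The relative error is then of exact order $n^{-1/2}$ if $\tau>3$, and $n^{-(\tau-2)/(\tau-1)}$ if $2<\tau<3$. For bounded degrees, the effect of the infectious periods can also be read from the variance formulas of Ball \cite{ball}.

(2) Uniform integrability is not needed when the deterministic system is started from the actual initial condition. With $n^{1/3}$ susceptible vertices of degree $n^{2/3}$ and all other degrees bounded, the relative error is of order $n^{-1/6}$. This case is outside the scope of \cite{jlw}.

(3) Take the usual CM under the assumptions of \cite[Theorem 2.6]{jlw}, except that an initially infectious vertex has degree at least $cn$. With high probability, a positive fraction of its edges lead to $\cS_0$, and $p_I,p_S$ are bounded below (see \eqref{azuma}). Theorem \ref{T2} applies conditionally on the edges inside $\cI_0\cup\cR_0$. So $S_\infty/n$ has no deterministic limit, as expected in \cite[Remark 2.8]{jlw}.
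\end{Rque}

\subsection{Volz's equations on simple graphs}\label{s34}

The graph is now uniform among the simple graphs on $n$ vertices with given degrees $(k_x)$, and the initial classes are deterministic.

\begin{hyp}\label{B}
The empirical distributions of the degrees $(k_x)$ are uniformly integrable. The measures $n^{-1}\sum_{x\in\cS_0}\delta_{k_x}$ converge weakly to a measure $\nu$, and $(I_0,R_0)/n\to(\bar I_0,\bar R_0)$. The total degrees of $\cS_0,\cI_0,\cR_0$, divided by $n$, converge to $\ell_S>0$, $\ell_I$ and $\ell_R$.
\end{hyp}

In this subsection, $g$ is the generating function of $\nu$, $\psi=g'/\ell_S$, $\ell=\ell_S+\ell_I+\ell_R$ and $p_\bullet=\ell_\bullet/\ell$. The function $H$ is defined from these by \eqref{H}. The reproduction number is
\[
\varrho=\frac r{r+\beta}\,\frac1\ell\sum_kk(k-1)\nu(k)\in[0,\infty].
\]
If $\ell_I=0$, then $H$ is concave, analytic on $[0,1)$, and satisfies $H(0)<0=H(1)$ and $H'(1-)=(1+\beta/r)(1-\varrho)$. So $H$ has no zero in $[0,1)$ if $\varrho\le1$. If $\varrho>1$, it has exactly one, denoted $\theta_\infty$, and $H>0$ on $(\theta_\infty,1)$.

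We extend the processes to negative times by their initial values. Since $I=n-S-R$, it is enough to describe $S$ and $R$. We write $o_P$ for negligibility in probability.

\begin{Thm}\label{T3}
Suppose that Assumption \ref{B} holds.
\begin{enumerate}
\item If $\ell_I>0$, then $(S_t,R_t)/n\to(g(\theta_t),\bar R_t)$ in probability, uniformly on $\R_+$. Here $\theta$ solves \eqref{H} and $\bar R_t'=\beta(1-g(\theta_t)-\bar R_t)$.
\item If $\ell_I=0$ and $\varrho\le1$, then $S_0-S_\infty=o_P(n)$.
\item Let $\ell_I=\bar I_0=0$ and $\varrho>1$, and suppose that some vertex of $\cI_0$ has positive degree. Fix $z_0\in(\theta_\infty,1)$ and let $T=\inf\{t\ge0:S_t\le ng(z_0)\}$. Then $\liminf\PP(T<\infty)>0$, and $\PP(T<\infty)\to1$ if the total degree of $\cI_0$ tends to infinity. Moreover, $(S_0-S_\infty)\ind_{T=\infty}=o_P(n)$. Conditionally on $T<\infty$,
\[
\frac{S_{T+t}}n\to g(\theta_t),\qquad
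\frac{R_{T+t}}n\to\beta\int_{-\infty}^te^{-\beta(t-s)}\big(1-g(\theta_s)\big)\,ds
\]
in probability, uniformly on $\R$. Here $\theta_t\in(\theta_\infty,1)$ is defined by $\int_{\theta_t}^{z_0}du/H(u)=rt$, and $\theta_t=1$ if this equation has no solution.
\end{enumerate}
\end{Thm}

These are the conclusions on $S,I,R$ that \cite{jlw} obtains for simple graphs when $\sum_xk_x^2=O(n)$. Part (1) is close to what local convergence gives for random initial states. Part (3) is not a statement about the local limit, in which nobody is infected.

Let $M=\sum_xk_x$. The uniform simple graph is given by a uniform pairing of all $M$ half-edges, conditioned to be simple. The first part of the next lemma is due to Bollob\'as and Riordan \cite{br}. We prove both parts by switchings, in the manner of McKay \cite{mckay}.

\begin{lemma}\label{switch}
Under Assumption \ref{B}:
\begin{enumerate}
\item a uniform pairing is simple with probability $e^{-o(n)}$;
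\item there is $\Gamma=o(n)$ with the following property. In the uniform simple pairing, condition on the presence of any admissible set of pairs. Let $h$ be a half-edge not in these pairs, and let $\mathcal H$ be a set of other such half-edges. Then $h$ is paired into $\mathcal H$ with probability at least $(|\mathcal H|-4\Gamma)/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the largest total degree of a set of at most $1+\max_xk_x$ vertices. Uniform integrability gives $\max_xk_x=o(n)$, and then $\Gamma=o(n)$. Given a pair $\{h,e\}$, call a half-edge $h'$, with partner $e'$, \emph{far} if neither $h'$ nor $e'$ belongs to an endpoint of $\{h,e\}$ or to a neighbour of one. At most $4\Gamma$ half-edges are not far. A switching replaces $\{h,e\},\{h',e'\}$ by $\{h,h'\},\{e,e'\}$. If $h'$ is far and $\{h',e'\}$ is not a loop, the new edges are neither loops nor multiple edges.

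For (2), take a simple pairing that extends the given pairs, and switch with a far $h'\in\mathcal H$. There are at least $|\mathcal H|-4\Gamma$ choices. The result is a simple extension in which $h$ is paired into $\mathcal H$. It arises in at most $M$ ways, since $e$ determines the inverse operation. Double counting gives (2).

For (1), define the \emph{defect} of a pairing as the number of edges that must be deleted to make it simple. Among the vertices of degree at most $K$, the expected number of loops and pairs of parallel edges is bounded for fixed $K$. By uniform integrability, the expected defect is $o(n)$. So there is $j_n=o(n)$, $j_n\ge1$, such that the defect is at most $j_n$ with probability at least $1/2$.

Let $c_j$ be the number of pairings with defect $j$, and let $1\le j\le j_n$. In such a pairing, between $j$ and $2j$ edges are loops or multiple edges. Switch one of them with a far half-edge that is not in such an edge. There are at least $j(M-4\Gamma-4j)\ge jM/2$ choices for large $n$. The defect becomes $j-1$, and each result arises in at most $M^2$ ways. Thus $c_j\le2Mc_{j-1}/j$, and
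\[
\sum_{j\le j_n}c_j\le c_0\sum_{j\le j_n}\frac{(2M)^j}{j!}\le c_0\Big(\frac{2eM}{j_n}\Big)^{j_n}=c_0e^{o(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: transfer from the CM.}
Consider the unconditioned uniform pairing. If a function $F$ of the pairing changes by at most $K$ under a switching, then
\begin{equation}\label{azuma}
\PP(|F-\E F|\ge u)\le2\exp\big(-u^2/(2K^2M)\big);
\end{equation}
see \cite[Section 2]{br}. Hence $N^{IS}_0/m$ and $N^{RS}_0/m$ are within any fixed distance of $\ell_I/\ell$ and $\ell_R/\ell$, except with exponentially small probability.

Condition on the edges inside $\cI_0\cup\cR_0$. We obtain the model of Section \ref{s21}, with $d_x\le k_x$, and (A1) holds for large $n$. Proposition \ref{closure} does not use (A2). Apply it with $\lambda$ chosen from \eqref{UI}, and with $y$ a small multiple of $n$. For every $\eta>0$, except with exponentially small probability, $Z$ takes values in $[0,1]$ and
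\begin{equation}\label{transfer}
\sup_{t\ge0}|S_t/n-g(Z_t)|\le\eta,\qquad\sup_{t\ge0}|J_t-H(Z_t)|\le\eta .
\end{equation}
By Lemma \ref{switch}(1), this still holds with probability tending to one after conditioning the graph to be simple. From now on we work under this conditioning.

\smallskip\noindent\emph{Step 2: the susceptible vertices.}
The process $Z$ is continuous and nonincreasing, with $Z_0=1$ and $Z'=-rJ$. Since $J_t=0$ for large $t$, \eqref{transfer} gives $H(Z_\infty)=o_P(1)$. So $Z_\infty$ approaches the zero set of $H$. This proves (2), and gives $Z_\infty\to\theta_\infty$ in case (1).

In case (3), recall that $g$ is continuous and strictly increasing. On $\{T=\infty\}$, we have $Z_\infty\ge z_0-o_P(1)$, so $Z_\infty=1-o_P(1)$ and $S_0-S_\infty=o_P(n)$. On $\{T<\infty\}$, we have $Z_T=z_0+o_P(1)$, so $Z_\infty=\theta_\infty+o_P(1)$.

To treat (1) and (3) together, set $T=0$ and $z_0=1$ in case (1). Let $\Lambda(z)=\int_z^{z_0}du/(rH(u))$. While $Z$ stays in a compact set on which $H>0$,
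\[
\frac d{dt}\Lambda(Z_t)=\frac{J_t}{H(Z_t)}=1+o_P(1)
\]
uniformly. So, on $\{T<\infty\}$, $Z$ reaches each level $z\in(\theta_\infty,1)$ at time $T+\Lambda(z)+o_P(1)$. Use a fine finite grid of levels, the monotonicity of $Z$ and the uniform continuity of $\theta$. This gives $\sup_t|Z_{T+t}-\theta_t|=o_P(1)$ on $\{T<\infty\}$, and \eqref{transfer} gives the limit of $S$.

\smallskip\noindent\emph{Step 3: the removed vertices.}
On any graph, $R_t-R_0-\beta\int_0^t(n-S_s-R_s)\,ds$ is a martingale with second moment at most $n$. By Doob's inequality and variation of constants, uniformly in $t\ge0$,
\[
R_t=e^{-\beta t}R_0+\beta\int_0^te^{-\beta(t-s)}(n-S_s)\,ds+o_P(n).
\]
This completes the proof of (1). In case (3), $R_0=n-S_0+o(n)$. So $R_t=\beta\int_{-\infty}^te^{-\beta(t-s)}(n-S_s)\,ds+o_P(n)$ uniformly on $\R$, and we may shift time by $T$. The conditional statements in (3) follow once we show that $\liminf\PP(T<\infty)>0$.

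\smallskip\noindent\emph{Step 4: the probability of a large outbreak.}
We use the open edges from the proof of Theorem \ref{T2}. The clocks are attached to the half-edges and are independent of the pairing. Choose $K$ such that
\[
\frac r{r+\beta}\sum_{k\le K}(k-1)\frac{k\nu(k)}\ell>1 .
\]
Start with a pool formed by the $X$ open half-edges of $\cI_0$; note that $X=o(n)$. At each step, take a half-edge from the pool and reveal its partner. Paired half-edges leave the pool. If the partner belongs to a new vertex of $\cS_0$ of degree $k\le K$, declare that vertex reached and add its other open half-edges to the pool. Their number has a law depending only on $k$, with mean $(k-1)r/(r+\beta)$. Every reached vertex is eventually infected.

Let $\eta>0$, and consider the first $\lfloor\eta n\rfloor$ steps. New susceptible vertices of degree $k\le K$ hold at least $kn\nu(k)-K\eta n-o(n)$ half-edges. At least $M-(K+2)\eta n-o(n)$ unpaired half-edges lie outside the pool. By Lemma \ref{switch}(2), for large $n$ and given the past, a step reaches a vertex of degree $k$ with probability at least $k\nu(k)/\ell-C\eta$, and the partner lies in the pool with probability at most $C\eta$. Here $C$ depends only on $K$ and $\ell$.

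For small $\eta$, until the pool is empty, its size therefore dominates a random walk started at $X$, whose increments are bounded and have a fixed law with positive mean. This walk stays positive forever with a probability $q(X)$, where $q(1)>0$ and $q(j)\uparrow1$ as $j\to\infty$. If the pool survives $\lfloor\eta n\rfloor$ steps, at least $\eta n/(2K)$ vertices are reached when $n$ is large. By Step 2,
\[
\PP(T<\infty)\ge\E q(X)-o(1).
\]
Finally, $\PP(X\ge1)\ge r/(r+\beta)$, and $X\to\infty$ in probability when the total degree of $\cI_0$ tends to infinity.
\end{proof}

\begin{Rque}
Conditions (D1)--(D6) of \cite{jlw} impose uniform integrability on the susceptible degrees only. They are not enough on simple graphs. Take $\lfloor n^{1/3}\rfloor$ infectious vertices, with nearly equal degrees of total $n/2+O(1)$, and let all other vertices be susceptible of degree one. A simple graph has at most $n^{2/3}$ edges between infectious vertices. So $n/2-o(n)$ susceptible vertices have an infectious neighbour, and the infected fraction tends to $\frac12\,\frac r{r+\beta}$. Equation \eqref{H}, with $p_S=2/3$, $p_R=0$ and $\psi=1$, predicts $\frac13\,\frac r{r+\beta}$.
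\end{Rque}

\appendix
\section{Three maximal inequalities}

The arguments below are classical, and we include them to obtain the exact forms used above. Note that $\log\cosh u\le\varphi(u)$ for $u\ge0$.

\begin{lemma}\label{LA}
Let $(Y_x)$ be finitely many independent random step functions on an interval with left endpoint $0$. Suppose that $|Y_x(0)|$ plus the total variation of $Y_x$ is at most a constant $c_x$. Then, for all $\lambda,y>0$,
\[
\PP\Big(\sup_t\Big|\sum_x\big(Y_x(t)-\E Y_x(t)\big)\Big|>\frac{y+\sum_x\varphi(2\lambda c_x)}\lambda\Big)\le4e^{-y}.
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the supremum, and let $(s_x)$ be independent uniform signs. By symmetrization,
\[
\E e^{\lambda\Xi}\le\E\exp\Big(2\lambda\sup_t\Big|\sum_xs_xY_x(t)\Big|\Big).
\]
Condition on $(Y_x)$. Each $Y_x$ is a convex combination of functions $\pm c_x\ind_{A}$, where $A$ is a final segment of the interval, possibly empty. By Jensen's inequality, it suffices to treat functions of this form. Final segments are totally ordered by inclusion. So the supremum is at most the largest absolute partial sum of the variables $\pm s_xc_x$, taken in a fixed order. L\'evy's inequality bounds the conditional expectation by
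\[
2\,\E\exp\Big(2\lambda\Big|\sum_xs_xc_x\Big|\Big)\le4\prod_x\cosh(2\lambda c_x).
\]
Markov's inequality concludes the proof.
\end{proof}

The next lemma uses Azuma's argument for multiplicative systems \cite{azuma}.

\begin{lemma}\label{LB}
Let $(M_x)$ be finitely many martingales of finite variation, started at $0$, with no common jumps and with $|M_x|\le c_x$. Then, for all $\lambda,y>0$,
\[
\PP\Big(\sup_t\Big|\sum_xM_x(t)\Big|>\frac{y+\sum_x\varphi(\lambda c_x)}\lambda\Big)\le2e^{-y}.
\]
\end{lemma}

\begin{proof}
We may assume that all $c_x$ are positive. By convexity,
\[
\exp\Big(\pm\lambda\sum_xM_x\Big)\le\prod_x\Big(\cosh(\lambda c_x)\pm\frac{\sinh(\lambda c_x)}{c_x}M_x\Big).
\]
The factors have zero quadratic covariations. So the product is a bounded nonnegative martingale, with mean $\prod_x\cosh(\lambda c_x)$. Apply Doob's inequality.
\end{proof}

\begin{lemma}\label{LC}
Let $K\ge1$, and let $(\xi_j)$ be adapted to a filtration $(\mathcal G_j)$, with
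\[
|\E(\xi_j\mid\mathcal G_{j-1})|\le K/m^2,\qquad \E\big(e^{m|\xi_j|/K}\mid\mathcal G_{j-1}\big)\le K .
\]
There is $C=C(K)$ such that, for $1/m\le\delta\le1/(2K)$ and $y>0$, with probability at least $1-2e^{-y}$,
\[
|\xi_1+\dots+\xi_k|\le\frac y{\delta m}+\frac{C\delta k}m\qquad\text{for all }k .
\]
\end{lemma}

\begin{proof}
Since $e^u\le1+u+u^2e^{|u|}$, we have
\[
\E\big(e^{\pm\delta m\xi_j}\mid\mathcal G_{j-1}\big)\le1+K\delta/m+C'\delta^2\le e^{C\delta^2}.
\]
So $\exp(\pm\delta m(\xi_1+\dots+\xi_k)-C\delta^2k)$ are supermartingales, and the maximal inequality applies.
\end{proof}

\end{document}
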